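\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Sym}{\operatorname{Sym}}

\title[A short proof of the decomposition theorem]{A short proof of the decomposition theorem for projective manifolds with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

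\begin{document}

\begin{abstract}
Cao and H\"oring showed that a simply connected projective manifold with nef anticanonical bundle splits into a rationally connected factor and a factor with trivial canonical bundle. We give a short proof of their theorem. The positivity of the relevant direct images is deduced from Nadel vanishing, and the product structure is read off from a Segre embedding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The Beauville--Bogomolov theorem \cite{Bea83} describes compact K\"ahler manifolds with vanishing first Chern class. When the anticanonical bundle is only hermitian semipositive, the universal cover acquires one more factor, which is rationally connected \cite{DPS96, CDP15}. The holonomy arguments behind these results do not apply to a nef anticanonical bundle. For projective manifolds, the nef case was settled by Cao and H\"oring:

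\begin{theorem}[{\cite[Thm.1.2]{CH19}}] \label{theoremmain}
Let $X$ be a simply connected complex projective manifold with $-K_X$ nef. Then $X$ is isomorphic to the product of a projective manifold with trivial canonical bundle and a rationally connected projective manifold.
\end{theorem}

Combined with Cao's theorem on the Albanese map \cite{Cao19}, this gives the decomposition of the universal cover and the local triviality of the MRC fibration for every projective manifold with nef anticanonical bundle \cite[Cor.1.3, Thm.1.4]{CH19}. These applications use only the statement of Theorem \ref{theoremmain}, and we do not repeat them.

The original proof was streamlined and extended to pairs by Campana, Cao and Matsumura \cite{CCM21}. The same scheme underlies the generalisations to klt varieties \cite{MW21} and to K\"ahler spaces \cite{MWWZ25}. For a \emph{morphism} with nef relative anticanonical divisor, algebraic methods are developed in the appendix of \cite{PZ19} and in \cite{Zha26}. The MRC fibration, however, is a priori only a rational map, and this causes much of the difficulty of Theorem \ref{theoremmain}.

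The purpose of this paper is to give a short proof. Apart from textbook material it uses only the three classical results recalled in Theorem \ref{facts}.

\subsection{Strategy and organisation of the paper}

We keep the guiding idea of \cite{Cao19, CH19}: the direct image of a very ample line bundle $A$ along the MRC fibration should be trivial up to a twist. In \cite{CH19, CCM21} this idea is carried out in four stages, and we replace each of them by a more elementary argument.

\begin{enumerate}[1)]
\item \emph{The family.} The earlier proofs work over an open subset of the base of the fibration. They must first control multiple fibres and exceptional divisors, following Zhang \cite{Zha05}. We use $X$ itself as the base and place over each point the leaf through that point. This family is smooth and has a section outside codimension two (Lemma \ref{lemmagraph}), so no such analysis is needed. The direct image of $A$ is then a reflexive sheaf $\sV$ on the compact, simply connected manifold $X$.

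\item \emph{Positivity.} Singular hermitian metrics on direct images, the Ohsawa--Takegoshi theorem and weak positivity theorems are all replaced by Nadel vanishing on fibre products (Proposition \ref{propositionpositive}).

\item \emph{Flatness.} In \cite{CH19} the passage from weak positivity to nefness rests on the regularisation of currents and on self-intersection inequalities for Lelong numbers. We compute instead the order of vanishing of one determinant (Proposition \ref{propositioncriterion}). This gives $\sV \simeq \sO_X(L)^{\oplus r}$ for some divisor $L$.

\item \emph{The product.} The earlier proofs construct a birational product, deduce a splitting of $T_X$, and apply theorems on regular foliations. We observe that the isomorphism $\sV \simeq \sO_X(L)^{\oplus r}$ writes every section of $A$ as a sum of products of sections of $L$ and of $A-L$. So the embedding defined by $A$ factors through a Segre embedding, and a dimension count ends the proof.
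\end{enumerate}

Several ingredients are borrowed. The family in 1) is the graph of a foliation, as in the work of Bost \cite{Bos01} and of Bogomolov and McQuillan \cite{BM16}. In 2), the fibre products, the determinant section and the idea of improving a positivity bound by feeding it back into itself are due to Viehweg \cite{Vie83, Vie95}; the first two also appear in \cite[Lemma 3.5]{CH19}. Deducing global generation from a vanishing theorem follows Koll\'ar \cite{Kol86}, see also \cite{PS14}. Ejiri, Iwai and Matsumura \cite{EIM23} observed that base loci which do not dominate the base are harmless in this problem, a principle we use in Lemma \ref{lemmaanticanonical}. The statement in 3) is known, see \cite[Cor.2.12]{CH19} and \cite{HP19, CCM21, HIM22, Wu20}, as well as \cite{Lan26} for related results; we only provide a short proof.

Section \ref{sectionpositivity} contains two general statements on sheaves. In Section \ref{sectionproof} we apply them to the MRC fibration.

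\begin{center}
\medskip
{\bf Notation and basic results}
\end{center}

We work over $\C$. Manifolds are irreducible, and we identify line bundles with divisors. A Zariski open subset is \emph{big} if its complement has codimension at least two. A sheaf is \emph{generically generated} if its global sections span its stalk at the generic point. We write $\PP(\sE)$ for the space of rank one quotients of $\sE$.

We use the standard properties of reflexive sheaves on a manifold \cite[\S 1]{Har80}. They are the torsion-free coherent sheaves whose local sections extend across subsets of codimension two. They are locally free outside a subset of codimension at least three, and invertible if they have rank one. For multiplier ideals and klt pairs we refer to \cite[Ch.9]{Laz04}.

\begin{theorem} \label{facts}
Let $X$ be a projective manifold.
\begin{enumerate}[1)]
\item \cite{Cam92, KMM92, GHS03, BDPP13} There exist a projective manifold $Y$ with $K_Y$ pseudoeffective, dense Zariski open subsets $X^\circ \subset X$ and $Y^\circ \subset Y$, and a smooth projective morphism $f: X^\circ \to Y^\circ$ with rationally connected fibres (the MRC fibration).

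\item (Nadel vanishing, \cite[Thm.9.4.8, Lemma 4.3.10]{Laz04}) Let $N$ be a divisor and $\Delta$ an effective $\Q$-divisor such that $N-K_X-\Delta$ is nef and big. Then $\sO_X(N) \otimes \sJ(\Delta)$ has no higher cohomology, and no higher direct images under any morphism to a projective variety.

\item \cite[Thm.1.18]{DPS94} A nef vector bundle on $X$ with trivial determinant has a filtration by subbundles with hermitian flat quotients. In particular it is trivial if $\pi_1(X)=1$, since then the quotients are trivial and $H^1(X,\sO_X)=0$.
\end{enumerate}
\end{theorem}

\section{Positivity of sheaves} \label{sectionpositivity}

In this section $X$ is a projective manifold of dimension $n$, and $A$ is a very ample divisor on $X$.

\subsection{Generic generation}

We need Koll\'ar's argument for a morphism that is only generically proper.

\begin{lemma} \label{lemmageneration}
Let $U' \subset U \subset X$ be dense Zariski open subsets. Let $Z$ be a quasi-projective manifold, and let $g: Z \to U$ be a dominant morphism that is proper over $U'$. Let $N$ be a divisor on $Z$ such that
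$$
N - K_Z \sim_\Q \Delta + \psi^* H + n\, g^* A,
$$
where $\Delta$ is an effective $\Q$-divisor with $(Z,\Delta)$ klt over $U'$, the morphism $\psi: Z \to T$ to a projective variety is generically finite onto its image, and $H$ is an ample $\Q$-divisor on $T$. Then $g_* \sO_Z(N)$ is generically generated.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\bar Z$ of $Z$ on which $g$ and $\psi$ extend to morphisms $\bar g: \bar Z \to X$ and $\bar\psi: \bar Z \to T$. Since $g$ is proper over $U'$, we have $\bar g^{-1}(U') = g^{-1}(U')$. For any extension $\bar N$ of $N$, the given equivalence holds on $\bar Z$ up to a $\Q$-divisor supported in $\bar Z \setminus Z$. Adding to $\bar N$ large multiples of the prime divisors contained in $\bar Z \setminus Z$, we obtain
$$
\bar N - K_{\bar Z} \sim_\Q \bar\Delta + \bar\psi^* H + n\, \bar g^* A
$$
with $\bar\Delta$ effective and $\bar\Delta|_Z = \Delta$.

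Set $\sG := \bar g_*(\sO_{\bar Z}(\bar N) \otimes \sJ(\bar\Delta))$. The $\Q$-divisor $\bar\psi^*H + (n-i)\bar g^*A$ is nef and big for $i \leq n$, so Theorem \ref{facts},2) and the Leray spectral sequence give $H^i(X, \sG(-iA))=0$ for all $i>0$. By Castelnuovo--Mumford regularity \cite[Thm.1.8.5]{Laz04}, the sheaf $\sG$ is globally generated. The restriction map $\sG|_U \to g_*\sO_Z(N)$ is an isomorphism over $U'$, and the statement follows.
\end{proof}

\subsection{A criterion for triviality}

\begin{proposition} \label{propositioncriterion}
Suppose that $\pi_1(X)=1$, and let $\sE$ be a reflexive sheaf on $X$ with trivial determinant. Suppose that there are positive integers $s,b$, with $b/s$ arbitrarily small, such that $(\Sym^s \sE)^{**} \otimes \sO_X(bA)$ is generically generated. Then $\sE$ is a trivial vector bundle.
\end{proposition}

\begin{proof}
Let $\rho$ be the rank of $\sE$ and $X_1 \subset X$ its locally free locus. Let $\pi: P := \PP(\sE|_{X_1}) \to X_1$ be the projection, and let $\xi$ be the tautological divisor. We identify sections of $(\Sym^s \sE)^{**} \otimes \sO_X(bA)$ with sections of $s\xi + b\pi^*A$ on $P$.

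We first show that $\xi$ has nonnegative degree on every complete curve in $P$. Assume on the contrary that $\nu: C \to P$ is a morphism from a smooth projective curve with $\deg \nu^*\xi \leq -1$. We consider only pairs $(s,b)$ as in the statement that satisfy $b \deg \nu^*\pi^*A \leq s/2$.

\medskip

{\em Step 1. All sections vanish to high order along the curve.}
Fix an embedding $\nu^*\Omega_P \subset J^{\oplus l}$, where $J$ is a line bundle on $C$ of degree $a \geq 1$. Let $\sigma$ be a nonzero section of $s\xi + b\pi^*A$, and let $\mu$ be its smallest multiplicity at a point of $\nu(C)$. The $\mu$-jet of $\sigma$ defines a nonzero section of
$$
\nu^*\big(\Sym^\mu \Omega_P \otimes \sO_P(s\xi + b\pi^*A)\big).
$$
This bundle embeds in a direct sum of line bundles of degree at most $\mu a - s/2$. Hence $\mu \geq \gamma s$, where $\gamma := 1/(2a)$. So every section has multiplicity at least $k := \lceil \gamma s \rceil$ at every point of $\nu(C)$. Note that $1 \leq k \leq s$.

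\medskip

{\em Step 2. The determinant.}
Fix $z \in \nu(C)$ and set $x := \pi(z)$. Choose a frame $v_1, \ldots, v_\rho$ of $\sE$ near $x$ such that the fibre coordinates $w_i = v_i/v_1$, for $2 \leq i \leq \rho$, vanish at $z$. Near $z$ a section can be written as
$$
\sigma = v_1^s \sum_{\alpha \in \N^{\rho-1},\ |\alpha| \leq s} \sigma_\alpha w^\alpha,
$$
where the functions $\sigma_\alpha$ are its coordinates in the monomial frame of $\Sym^s\sE$. By Step 1, each $\sigma_\alpha$ vanishes at $x$ to order at least $k - |\alpha|$.

Let $R = \binom{s+\rho-1}{\rho-1}$ be the rank of $\Sym^s \sE$, and choose $R$ sections that form a basis at the generic point. Since $\det \sE$ is trivial, their determinant is a nonzero section of $\sO_X(RbA)$. As $A$ is very ample, its multiplicity at $x$ is at most $Rb\,A^n$. On the other hand, the row indexed by $\alpha$ vanishes to order at least $k-|\alpha|$, so this multiplicity is at least
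$$
\sum_{|\alpha|<k} (k - |\alpha|) = \binom{k+\rho-1}{\rho} = R \cdot \frac{k}{\rho} \prod_{i=1}^{\rho-1} \frac{k+i}{s+i} \geq R \cdot \frac{\gamma^\rho s}{\rho}.
$$
Thus $b/s \geq \gamma^\rho/(\rho A^n)$. Since $\gamma$ does not depend on $(s,b)$, this contradicts the hypothesis.

\medskip

{\em Step 3. Conclusion.}
Let $S \subset X$ be a surface obtained by cutting successively with general hypersurfaces of large degree (take $S=X$ if $n \leq 2$). Then $S \subset X_1$, and $\pi_1(S)=1$ by the Lefschetz theorem. We have shown that $\sE|_S$ is nef, so it is trivial by Theorem \ref{facts},3).

At each cut the restricted sheaf stays reflexive \cite[Cor.1.1.14]{HL10}. Moreover, a sufficiently negative twist of a reflexive sheaf in dimension at least two has vanishing $H^1$, by the lemma of Enriques--Severi--Zariski. Hence $H^0(X,\sE) \to H^0(S,\sE|_S)$ is surjective. Lift a frame of $\sE|_S$ to a morphism $\sO_X^{\oplus\rho} \to \sE$. Its determinant is a nonzero constant, so it is an isomorphism on $X_1$, and therefore on $X$.
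\end{proof}

\section{The decomposition of simply connected manifolds} \label{sectionproof}

We now turn to Theorem \ref{theoremmain}. The sheaves we work with are constructed in Subsection \ref{subsectiongraph} and trivialised in Subsection \ref{subsectiontriviality}. The product structure is obtained in Subsection \ref{subsectionproof}.

\begin{setup} \label{setup}
Let $X$ be a projective manifold of dimension $n$ with $-K_X$ nef and $\pi_1(X)=1$, and fix a very ample divisor $A$ on $X$. Let $f: X^\circ \to Y^\circ \subset Y$ be as in Theorem \ref{facts},1). Denote by $F$ a general fibre and by $d$ its dimension. If $Y$ is a point there is nothing to prove, so we suppose $\dim Y>0$.

Let $\sF \subset T_X$ be the saturated subsheaf extending $T_{X^\circ/Y^\circ}$, and set $M := \det \sF$. Let $U \supset X^\circ$ be the big open subset where $\sF$ is a subbundle. Then $\sF|_U$ is a regular foliation, and the fibres of $f$ are leaves of it.
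\end{setup}

\subsection{The graph of the foliation} \label{subsectiongraph}

In the proof that $X$ is a product, the positivity of $-K_X$ and of $K_Y$ enters only through the following statement.

\begin{lemma} \label{lemmaanticanonical}
For every rational $\eta>0$ we have $M + \eta A \sim_\Q H + E$, where $H$ is an ample $\Q$-divisor and $E$ is an effective $\Q$-divisor disjoint from the general fibre of $f$.
\end{lemma}

\begin{proof}
The map $f$ extends to a morphism from a big open subset of $X$ to $Y$, so we can pull back $\Q$-divisors from $Y$ to $X$. On this subset the differential induces a morphism $T_X/\sF \to f^*T_Y$, which is an isomorphism on $X^\circ$. Taking determinants gives
$$
M \sim -K_X + f^*K_Y + E_0,
$$
with $E_0$ effective and disjoint from $X^\circ$.

Let $A_Y$ be an ample divisor on $Y$. Since $-K_X$ is nef, $H := -K_X + \eta A - \epsilon f^*A_Y$ is ample for a small rational $\epsilon>0$. Since $K_Y$ is pseudoeffective, there is an effective $\Q$-divisor $E_Y \sim_\Q K_Y + \epsilon A_Y$. Take $E := f^*E_Y + E_0$.
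\end{proof}

\begin{lemma} \label{lemmagraph}
There exist a quasi-projective manifold $G$ and morphisms $g,p: G \to U$ and $\delta: U \to G$ such that the following holds:
\begin{enumerate}[1)]
\item $g$ is smooth, and $g \circ \delta = p \circ \delta = \mathrm{id}_U$;
\item $g^{-1}(X^\circ) = X^\circ \times_{Y^\circ} X^\circ$, and on this set $g$ and $p$ are the two projections;
\item the relative tangent bundle of $g$ is isomorphic to $p^*\sF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $G^\circ := X^\circ \times_{Y^\circ} X^\circ$ has dimension $n+d$. It is proper over $X^\circ$, hence closed in $X^\circ \times U$. Let $\Gamma$ be its closure in $U \times U$, let $\tilde\Gamma$ be the normalisation of $\Gamma$, and let $g,p: \tilde\Gamma \to U$ be the projections. Then $g^{-1}(X^\circ) = G^\circ$. The diagonal $U \to \Gamma$ lifts to $\tilde\Gamma$ over $X^\circ$. Since $U$ is normal and $\tilde\Gamma \to \Gamma$ is finite, this lift extends to a morphism $\delta: U \to \tilde\Gamma$.

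We describe $\tilde\Gamma$ near $\delta(U)$. Let $W \simeq \mathbb D^d \times \mathbb D^{n-d}$ be a foliation chart in $U$, and let
$$
\Gamma_W \simeq \mathbb D^d \times \mathbb D^d \times \mathbb D^{n-d}
$$
be the closed submanifold of $W \times W$ formed by the pairs of points lying in the same plaque. A plaque that meets $X^\circ$ is contained in a fibre of $f$, so a dense open subset of $\Gamma_W$ lies in $G^\circ$. Thus $\Gamma_W \subset \Gamma$. Having dimension $n+d$, it is an irreducible component of the analytic set $\Gamma \cap (W \times W)$. Being smooth, it is identified with an analytic open subset of $\tilde\Gamma$, and by continuity $\delta|_W$ is the diagonal map $W \to \Gamma_W$. On $\Gamma_W$ the map $g$ is a submersion, and $p$ embeds each fibre of $g$ as a plaque.

Let $G \subset \tilde\Gamma$ be the Zariski open set of points where $g$ is smooth and $dp$ is injective on $\ker dg$. It contains $G^\circ$ and $\delta(U)$, which gives 1) and 2). The subbundles $dp(\ker dg)$ and $p^*\sF$ of $p^*T_U$ agree on $G^\circ$, hence on $G$. This gives 3).
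\end{proof}

For $s \geq 1$ let $G^s := G \times_U \cdots \times_U G$ be the $s$-fold fibre product with respect to $g$. The projection $g_s: G^s \to U$ is smooth and surjective. Over $X^\circ$ it is proper with general fibre $F^s$, so $G^s$ is a manifold. Let $p_1, \ldots, p_s: G^s \to X$ be the dominant morphisms induced by $p$. For a $\Q$-divisor $D$ on $X$ we write $D^{(s)} := \sum_i p_i^*D$. By Lemma \ref{lemmagraph},3) we have
\begin{equation} \label{canonical}
K_{G^s} \sim g_s^*K_X - M^{(s)}.
\end{equation}

We do not know that $g$ is proper, so the coherence of direct images has to be checked.

\begin{lemma} \label{lemmacoherent}
For every $m \geq 1$ the sheaf $g_*p^*\sO_X(mA)$ is the restriction to $U$ of a reflexive sheaf $\sV_m$ on $X$. It has rank $r_m := h^0(F, mA|_F)$ and is trivial on $F$. Over the locally free locus of $\sV_m|_U$ we have
\begin{equation} \label{kunneth}
(g_s)_* \sO_{G^s}(mA^{(s)}) \simeq \sV_m^{\otimes s} \qquad \text{for all } s \geq 1.
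\end{equation}
\end{lemma}

\begin{proof}
The direct image is quasi-coherent and torsion-free. By flat base change its restriction to $X^\circ$ is $f^*f_*\sO_{X^\circ}(mA)$. So it has rank $k := r_m$ and is trivial on $F$.

Over an affine open subset of $U$, choose sections $e_1, \ldots, e_k$ that form a basis at the generic point. They are linearly independent on a general fibre of $g$. Hence
$$
\theta(z_1, \ldots, z_k) := \det\big(e_j(z_i)\big)
$$
is a nonzero section of $mA^{(k)}$ on the corresponding open subset of $G^k$. Any section of the direct image over our affine set has the form $e = \sum a_j e_j$, with rational functions $a_j$ on $X$. By Cramer's rule $(g_k^*a_j)\,\theta$ is regular. Since $g_k$ is smooth and surjective, the pole order of $a_j$ along a prime divisor $Q$ is at most the order of $\theta$ along any component of $g_k^{-1}(Q)$. This bound does not depend on $e$, and it is zero for all but finitely many $Q$. Thus the direct image is locally contained in a coherent sheaf, so it is coherent.

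As $g$ is smooth, the preimage of a subset of codimension at least two has codimension at least two. Therefore the direct image is reflexive, and it has a unique reflexive extension to $X$.

Finally, by flat base change and the projection formula, the direct image of $\sO_{G^s}(mA^{(s)})$ under $G^s \to G^{s-1}$ is $\sO_{G^{s-1}}(mA^{(s-1)}) \otimes g_{s-1}^*\sV_m$. Where $\sV_m$ is locally free, \eqref{kunneth} follows by induction.
\end{proof}

\subsection{Positivity and triviality of the direct images} \label{subsectiontriviality}

We write $\sV := \sV_1$ and $r := r_1$, and we consider the $\Q$-divisors
$$
\Lambda_m := \frac{1}{m r_m} \det \sV_m .
$$

\begin{proposition} \label{propositionpositive}
Fix $m \geq 1$ and a rational number $t>0$. For all sufficiently divisible $s$, the sheaf
$$
(\sV^{\otimes s})^{**} \otimes \sO_X\big(s(tA - \Lambda_m)\big)
$$
is generically generated.
\end{proposition}

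\begin{proof}
Set $\Lambda := \Lambda_m$ and $k := r_m$. The statement can be checked on a big open subset. We may therefore shrink $U$, and replace $G$ by the preimage under $g$, so that $\sV$ and $\sV_m$ are locally free on $U$.

Call a rational number $t>0$ \emph{good} if the statement holds for $t$. By taking tensor powers we see that one value of $s$ suffices for this. Since $A$ is ample, large numbers are good, and so is any rational number larger than a good one. It is thus enough to find a rational $c \in (0,1)$ such that
\begin{equation} \label{improve}
t \text{ is good} \quad \Longrightarrow \quad t' := (1-c/2)\,t \text{ is good.}
\end{equation}

For $u \in \Q$ consider the following $\Q$-divisor on $G^s$:
$$
N_u := A^{(s)} + s\, g_s^*(uA - \Lambda).
$$
If $s$ is sufficiently divisible, its direct image is $\sV^{\otimes s} \otimes \sO_U(s(uA-\Lambda))$ by \eqref{kunneth}. We call an effective $\Q$-divisor $\Delta$ on $G^s$ \emph{generically klt} if $(G^s,\Delta)$ is klt over a dense Zariski open subset of $U$. By generic smoothness applied to a log resolution, this holds if and only if the restriction of the pair to a general fibre $F^s$ is klt.

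\medskip

{\em Step 1. Choice of $c$.}
By \eqref{kunneth}, the inclusion $\det \sV_m \to \sV_m^{\otimes k}$ gives a nonzero section of $mA^{(k)} - g_k^*\det\sV_m$ on $G^k$. Dividing its divisor by $m$, we obtain an effective $\Q$-divisor
$$
D \sim_\Q A^{(k)} - k\, g_k^*\Lambda .
$$
Fix a rational $c \in (0,1)$ such that $cD$ is generically klt. If $k$ divides $s$, then $G^s$ is the fibre product of $s/k$ copies of $G^k$. Let $D_s$ be the sum of the pull-backs of $D$ from these copies. Then $D_s \sim_\Q N_0$. A product of klt pairs is klt, so $cD_s$ is generically klt for every such $s$.

\medskip

{\em Step 2. Proof of \eqref{improve}.}
Let $t$ be good. Choose a rational $\eta \in (0,1-c)$ so small that
$$
B := (c/2+\eta)\,tA - \eta\Lambda
$$
is ample, and write $M + \eta A \sim_\Q H + E$ as in Lemma \ref{lemmaanticanonical}. Then choose $s$ sufficiently large and divisible; in particular $sB - K_X - nA$ is ample.

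The divisor $A^{(s)}$ is globally generated and $(g_s)_*\sO_{G^s}(N_t)$ is generically generated. Hence $|N_t|$ has no base points over a dense Zariski open subset of $U$. Let $D' \in |N_t|$ be a general member, and set
$$
\Delta := cD_s + (1-c-\eta)D' + E^{(s)}.
$$
The divisor $E^{(s)}$ does not meet a general fibre of $g_s$. So $\Delta$ is generically klt by Step 1 and Bertini's theorem \cite[Ex.9.2.29]{Laz04}.

Comparing the coefficients of $A^{(s)}$, $g_s^*A$ and $g_s^*\Lambda$, we see that
$$
N_{t'} = cN_0 + (1-c-\eta)N_t + \eta A^{(s)} + s\, g_s^*B .
$$
Together with \eqref{canonical} this gives
$$
N_{t'} - K_{G^s} \sim_\Q \Delta + \Big( H^{(s)} + g_s^*(sB - K_X - nA) \Big) + n\, g_s^*A .
$$
The middle term is the pull-back of an ample $\Q$-divisor by the generically injective morphism $(g_s, p_1, \ldots, p_s): G^s \to X^{s+1}$. By Lemma \ref{lemmageneration} the sheaf $(g_s)_*\sO_{G^s}(N_{t'})$ is generically generated, so $t'$ is good.
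\end{proof}

\begin{corollary} \label{corollarytrivial}
There exists a divisor $L$ on $X$ such that the following holds:
\begin{enumerate}[1)]
\item $\sV \simeq \sO_X(L)^{\oplus r}$, and $L|_F \sim 0$;
\item for $m \gg 0$ the sheaf $\sW_m := \sV_m \otimes \sO_X(-mL)$ is a trivial vector bundle.
\end{enumerate}
\end{corollary}

\begin{proof}
{\em Proof of 1)}
The sheaf $\sEnd(\sV)$ is reflexive and has trivial determinant. Where $\sV$ is locally free we have $\sV^* \simeq \bigwedge^{r-1}\sV \otimes (\det\sV)^{-1}$, so $\sEnd(\sV)$ is a quotient of $\sV^{\otimes r} \otimes \sO_X(-r\Lambda_1)$. On this big open set, $\Sym^s \sEnd(\sV) \otimes \sO_X(rstA)$ is therefore a quotient of
$$
\Big( \sV^{\otimes s} \otimes \sO_X\big(s(tA-\Lambda_1)\big) \Big)^{\otimes r}.
$$
By Proposition \ref{propositionpositive} it is generically generated for every rational $t>0$ and sufficiently divisible $s$. So $\sEnd(\sV)$ is trivial by Proposition \ref{propositioncriterion}.

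Evaluation at a general point now identifies the algebra $H^0(X,\sEnd(\sV))$ with the algebra of $r \times r$ matrices. The elementary matrices decompose $\sV$ into $r$ isomorphic direct summands. These are reflexive of rank one, so $\sV \simeq \sO_X(L)^{\oplus r}$ for some divisor $L$. Since $\sV|_F$ is trivial, both $L|_F$ and $-L|_F$ are globally generated, and $L|_F \sim 0$.

{\em Proof of 2)}
The divisor $p^*A$ is very ample on the generic fibre of $g$. Hence for $m \gg 0$ the multiplication map $\Sym^m \sV \to \sV_m$ is generically surjective. By 1) this shows that $\sW_m$ is generically generated. So there is an injective morphism $\iota: \sO_X^{\oplus r_m} \to \sW_m$.

By 1) and Proposition \ref{propositionpositive}, some multiple of $L + tA - \Lambda_m$ is effective for every rational $t>0$. Letting $t$ tend to zero we get
$$
\det \sW_m \cdot A^{n-1} = m r_m\, (\Lambda_m - L) \cdot A^{n-1} \leq 0 .
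$$
Thus the nonzero section $\det \iota$ has no zeros. It follows that $\iota$ is an isomorphism on the locally free locus of $\sW_m$, and so on $X$.
\end{proof}

\subsection{Proof of Theorem \ref{theoremmain}} \label{subsectionproof}

We work in the situation of Setup \ref{setup}, with $L$ as in Corollary \ref{corollarytrivial}. Choose a frame $e_1, \ldots, e_r$ of the trivial bundle $\sV \otimes \sO_X(-L)$. By the definition of $\sV$, the $e_j$ are sections of $p^*A - g^*L$ on $G$. Set
$$
u_j := \delta^* e_j \in H^0(U, A-L) = H^0(X, A-L).
$$

{\em Step 1. We embed $X$ in a product.}
Let $a \in H^0(X,A)$. Then $p^*a$ is a section of $\sV$ over $U$, hence over $X$. So $p^*a = \sum_j (g^*c_j)\, e_j$ with $c_j \in H^0(X,L)$. Pulling back by $\delta$ we obtain
\begin{equation} \label{segre}
a = \sum_{j=1}^r c_j u_j .
\end{equation}
Since $|A|$ has no base points, \eqref{segre} shows that $|L|$ has none and that the $u_j$ have no common zero. Let $\varphi: X \to \PP(H^0(X,L))$ and $h: X \to \PP^{r-1}$ be the corresponding morphisms. By \eqref{segre} again, the composition of $(\varphi,h)$ with the Segre embedding is given by sections that span $H^0(X,A)$. As $A$ is very ample, we get a closed embedding
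$$
(\varphi, h): X \hookrightarrow Y' \times F', \qquad Y' := \varphi(X), \quad F' := h(X).
$$

{\em Step 2. The embedding is an isomorphism.}
Since $L|_F \sim 0$, the morphism $\varphi$ contracts the general fibre of $f$ to a point. Hence $\dim Y' \leq n-d$.

A monomial of degree $m$ in the $u_j$ is the pull-back by $\delta$ of the same monomial in the $e_j$, and the latter is a global section of $\sW_m$. By Corollary \ref{corollarytrivial},2), for $m \gg 0$ the Hilbert function of $F' \subset \PP^{r-1}$ is therefore at most
$$
h^0(X, \sW_m) = r_m = h^0(F, mA|_F) = O(m^d).
$$
Hence $\dim F' \leq d$. The variety $Y' \times F'$ is irreducible and reduced, has dimension at most $n$, and contains $X$. So $X \simeq Y' \times F'$ and $\dim F' = d$.

\medskip

{\em Step 3. The factors.}
Both factors are smooth and simply connected, because $X$ is. A general fibre $F$ of $f$ lies in a fibre of $\varphi$, which is irreducible of dimension $d$, so the two coincide. Thus $F' \simeq F$ is rationally connected, and $Y'$ is birational to $Y$. In particular $K_{Y'}$ is pseudoeffective. On the other hand $-K_{Y'}$ is nef, being the restriction of $-K_X$ to a fibre of $h$. So $K_{Y'} \equiv 0$. Since $\pi_1(Y')=1$, the Picard group of $Y'$ embeds in the torsion-free group $H^2(Y',\mathbb Z)$, and we conclude that $K_{Y'} \sim 0$. \qed

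\end{document}
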